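\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm \roman{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dlog}{d\log}
\newcommand{\sgn}{{\rm sgn}}
\DeclareMathOperator{\Ad}{Ad}
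\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

\title[Irregular Knizhnik--Zamolodchikov systems]{Completeness of the integral solutions of irregular Knizhnik--Zamolodchikov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a simple complex Lie algebra. Highest weight modules over truncated current algebras of $\g$, placed at points of the projective line, give rise to irregular Knizhnik--Zamolodchikov systems. For poles of arbitrary order with non-degenerate leading terms, we show that every holomorphic solution is a confluent hypergeometric integral over a rapid decay cycle, and we determine the cycles which give the zero solution. The result holds at every non-critical level and for all residues, resonant or not.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\n_-\oplus\h\oplus\n_+$ be a simple complex Lie algebra with simple roots $\alpha_i$. We fix a non-degenerate invariant form and use it to identify $\h$ with $\h^*$. Let $z_1,\dots,z_n\in\C$ and $z_\infty=\infty$ be distinct points, carrying Poincar\'e ranks $r_j\ge0$ with $r_\infty\ge1$. At $z_j$ we place a highest weight module over a truncated current algebra, whose highest weight is a list of elements $\lambda_{j,k}\in\h$, $k\le r_j$. The tensor product $M$ of these modules has finite dimensional weight spaces $M[\nu]$, indexed by sums $\nu=\beta_1+\dots+\beta_m$ of simple roots. For $\kappa\in\C^\times$, the \emph{irregular Knizhnik--Zamolodchikov (KZ) system} is a system
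\[
\kappa\,d\Psi=H\,\Psi
\]
for a function $\Psi$ with values in $M[\nu]$. It lives on the space $B$ of positions of the points and of jets of local coordinates at them; see Section~\ref{sec:def}. Such systems quantize isomonodromy equations. They have been studied, in varying generality, in \cite{Re,FMTV,JNS,GMR,FR}.

For the classical KZ system, all of whose poles are simple, Schechtman and Varchenko \cite{SV} constructed solutions of the form
\begin{equation}\label{eq:int}
\Psi_\gamma=\int_\gamma\Phi\,\omega\;dt_1\wedge\dots\wedge dt_m ,
\end{equation}
with a multivalued master function $\Phi$ and a rational weight function $\omega$. The identification of the whole solution space in topological terms, resonant parameters included, is the subject of \cite{Lo,BBM,BFM}. In the irregular case $\Phi$ acquires an exponential factor. Integrals of this kind appear in \cite{FMTV} for $r_\infty=1$ and $r_1=\dots=r_n=0$, in \cite{JNS} for $\mathfrak{sl}_2$ and arbitrary ranks, and in \cite{NS} for general $\g$; see also \cite{GHLR,Irr}. The \emph{completeness problem} asks whether they exhaust the solutions. For general $\g$, the only answer known to us is that of Felder, Markov, Tarasov and Varchenko \cite{FMTV}, who treat the ranks just mentioned and generic parameters by means of a determinant formula.

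Our purpose is to solve this problem for arbitrary ranks, and with no condition on $\kappa$ or on the residues $\lambda_{j,0}$. The cycles have to be chosen with some care. Already for $\Phi=t^ae^t$ and $\omega=1/t$, the integrand is the derivative of a polynomial times $e^t$ if $a$ is a positive integer. The solution is then obtained only from a path which ends at $0$. In general we work on a blow-up of the configuration space, and we allow a cycle to have boundary on exactly those divisors along which the exponent of $\Phi$ is a positive integer. At the irregular points we impose rapid decay, as in \cite{BE,HR,Hi}. Theorem~\ref{thm:dual} gives an explicit space of forms dual to the resulting homology, the same space for all exponents.

These homology groups form a local system $\cH$ on $B$. It carries an action of the group $\Sy$ of permutations of $\{1,\dots,m\}$ which preserve $a\mapsto\beta_a$. The Serre relations of $\g$ and the defining relations of $M$ single out certain divisors with exponent zero. Let $\cT\subset\cH$ be spanned by the cycles which become trivial when one of these divisors is filled in. We assume that the leading terms are non-degenerate in the following sense:
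\begin{equation}\label{eq:H}
\sum_{a\in S}(\beta_a,\lambda_{j,r_j})\ne0\quad\text{whenever } r_j\ge1 \text{ and }\emptyset\ne S\subset\{1,\dots,m\}.
\end{equation}
Our main result (Theorem~\ref{thm:main}) reads as follows.

\begin{theo}
Assume \eqref{eq:H}. For every $\kappa\in\C^\times$, the integral \eqref{eq:int} identifies the sign component of $\cH/\cT$ with the sheaf of holomorphic solutions of the irregular KZ system on $M[\nu]$.
\end{theo}

Condition \eqref{eq:H} excludes finitely many hyperplanes. It holds for all $\nu$ at once if, for each irregular point, the numbers $(\alpha_i,\lambda_{j,r_j})$ lie in an open half plane bounded by a line through $0$; every regular element of $\h$ has a Weyl conjugate with this property. At the points with $r_j=0$ we allow Verma modules, parabolic Verma modules and finite dimensional irreducible modules. As a consequence of the theorem, for rational $\kappa$ and rational residues the monodromy is defined over a cyclotomic field and preserves a lattice (Corollary~\ref{cor:int}). If $\g$ has rank at least two, irregular types admit deformations which do not come from a change of local coordinate, such as those in the dynamical equations of \cite{FMTV}. We do not consider equations in these further directions.

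\section{The logarithmic period pairing}

This section involves no Lie theory. We fix the points $z_j$ and the ranks $r_j$, and we call $z_j$ \emph{irregular} if $r_j\ge1$ and \emph{regular} otherwise.

\subsection{Definition}

Let $\cP^+$ be the space of rational functions $\psi$ such that $\psi(t)\,dt$ has a pole of order at most $r_j+1$ at each $z_j$ and no other poles. Let $\cP\subset\cP^+$ be the hyperplane on which the order at $\infty$ is at most $r_\infty$. We denote by $\cF_m$ the span of the products
\begin{equation}\label{eq:basis}
\psi_1\cdots\psi_m,\qquad \psi_a\in\cP(t_a)\quad\text{or}\quad\psi_a=\frac1{t_a-t_b}\ \text{ for some } b<a .
\end{equation}
If the factors of the first kind run through a basis of $\cP$, these products are a basis of $\cF_m$, as one sees from the poles in $t_m$ and induction. We write $dt=dt_1\wedge\dots\wedge dt_m$.

Let $X\subset\C^m$ be the complement of the hyperplanes $t_a=t_b$ and $t_a=z_j$. Consider a multivalued function $\Phi$ on $X$ with
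\[
\dlog\Phi=\sum_{a<b}c_{ab}\,\dlog(t_a-t_b)+\sum_aA_a(t_a)\,dt_a ,\qquad c_{ab}\in\C,\ A_a\in\cP^+ ,
\]
and put $\nabla=d+\dlog\Phi\wedge$. For an irregular point $z_j$, let $A_a^j$ be the coefficient of the pole of order $r_j+1$ of $A_a(t)\,dt$ at $z_j$. We assume that
\begin{equation}\label{eq:nd}
\sum_{a\in S}A_a^j\ \text{ is invertible for every irregular $z_j$ and every } S\ne\emptyset .
\end{equation}

Let $\overline X$ be the Fulton--MacPherson compactification \cite{FM} of $X$, the points $z_j$ being held fixed. One obtains it from $(\PP^1)^m$ by blowing up, in order of increasing dimension, the loci where the variables $t_a$, $a\in S$, coincide ($|S|\ge2$), and the loci where they all equal $z_j$ ($|S|\ge1$). The corresponding divisors $D_S$ and $D_{S,j}$ have normal crossings. Forgetting $t_m$ exhibits $\overline X$ as the universal curve over the analogous space in $m-1$ variables, a family of marked nodal curves of genus zero.

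Let $U=U_m$ be the complement in $\overline X$ of all $D_{S,j}$ with $z_j$ irregular, and let $D=U\smallsetminus X$. The components of $D$ are
\begin{equation}\label{eq:prod}
D_S\cong\overline M_{0,|S|+1}\times U_{m-|S|+1},\qquad D_{S,j}\cong\overline M_{0,|S|+2}\times U_{m-|S|}\quad(r_j=0).
\end{equation}
The connection $\nabla$ is logarithmic along $D$. Its residue along a component $E$ is a constant $a_E$, the \emph{exponent} of $E$. Let $D_+$ be the union of the components whose exponent is a positive integer, let $D_0$ be the union of the others, and set
\[
X'=U\smallsetminus D_0,\qquad Y=D_+\cap X' .
\]
The branches of $\Phi$ span a local system $\cL$ on $X$, which extends to $X'$.

Write $\Phi=e^g\Phi_0$, where $g$ is regular on $U$ and $\Phi_0$ is a product of complex powers of affine functions. Choose a smooth projective modification $X^+\to\overline X$, an isomorphism over $U$, such that $X^+\smallsetminus X$ has simple normal crossings and $g$ extends to a morphism to $\PP^1$. Let $\widetilde X$ be the real oriented blow-up of $X^+$ along the components of $X^+\smallsetminus X'$. Let $Z\subset\widetilde X$ be the set of points over $g=\infty$ at which $\arg g\in(\frac\pi2,\frac{3\pi}2)$.

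\begin{defi}
The \emph{rapid decay homology} of $\Phi$ is
\[
H^{rd}=H_m(X'\cup Z,\;Y\cup Z;\;\cL).
\]
If $a_E=0$, then $\cL$ extends across $E$. Omitting $E$ from $D_0$ in the above construction gives a group $H_E^{rd}$, and we put $T_E=\ker(H^{rd}\to H_E^{rd})$.
\end{defi}

These groups do not depend on $X^+$. For $\varphi\in\cF_m$ the form $\varphi\,dt$ is, up to sign, a linear combination of wedge products of forms $\psi(t_a)\,dt_a$ and $\dlog(t_a-t_b)$. It is therefore logarithmic along $D$. Hence $\Phi\varphi\,dt$ is holomorphic on $X'$ and vanishes to infinite order along $Z$. Integration over piecewise smooth relative cycles defines the \emph{period pairing}
\begin{equation}\label{eq:pair}
\cF_m\times H^{rd}\longrightarrow\C,\qquad(\varphi,\gamma)\longmapsto\int_\gamma\Phi\,\varphi\,dt .
\end{equation}

\subsection{Duality}

\begin{theo}\label{thm:dual}
Assume \eqref{eq:nd}.
\begin{enumerate}
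\item The map $\varphi\mapsto[\varphi\,dt]$ is an isomorphism $\cF_m\to\Hy^m(U,(\Omega^\bullet(\log D),\nabla))$.
\item The pairing \eqref{eq:pair} is perfect.
\item If $a_E=0$, then $\varphi$ annihilates $T_E$ if and only if $\Res_E(\varphi\,dt)$ has class zero in the logarithmic de Rham cohomology $\Hy^{m-1}(E,(\Omega_E^\bullet(\log),\nabla))$.
\end{enumerate}
\end{theo}

We use the following theorem of Hien \cite{Hi}: for a flat algebraic connection on a smooth quasi-projective complex variety, integration is a perfect pairing between algebraic de Rham cohomology and the rapid decay homology of the dual connection. The case of curves is due to Bloch and Esnault \cite{BE}, and the case of $d+dg$ on an affine variety to Hien and Roucairol \cite{HR}. For the twist of $d+dg$ by a regular connection of rank one, rapid decay homology is the homology of the pair $(X'\cup Z,Z)$ formed as above; see \cite[\S3]{ET}.

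The induction in the first step below is a confluent form of the convolution of Pfaffian systems in \cite{Ha}. The second step follows the regular case \cite{Lo,BBM}.

\begin{proof}
Call an integrable connection on a trivial bundle $V\otimes\cO_{U_k}$ \emph{admissible} if it has the form
\[
\nabla=d+\sum_{a<b\le k}R_{ab}\,\dlog(t_a-t_b)+\sum_{a\le k}A_a(t_a)\,dt_a ,
\]
with $R_{ab}\in\End V$ and $A_a\in\End V\otimes\cP^+$, and if it satisfies \eqref{eq:nd}. In the next claim we write $t=t_k$ and
\[
\Xi=\cP\,dt_k\oplus\bigoplus_{b<k}\C\,\dlog(t-t_b),\qquad \Xi^+=\Xi+\cP^+dt_k .
\]

\begin{claim}\label{c1}
Let $\nabla$ be admissible. Its relative logarithmic de Rham cohomology for $U_k\to U_{k-1}$ is concentrated in degree one, where it equals $(V\otimes\Xi)\otimes\cO_{U_{k-1}}$. The Gau\ss--Manin connection on this bundle is admissible.
\end{claim}

Let $\pi$ be the universal curve over $U_{k-1}$, and let $\omega_\pi$ be its relative dualizing sheaf with simple poles allowed along all marked sections. The space $U_k$ is the complement of the sections $\sigma_j$ belonging to the irregular points. Since $A_k^j$ is invertible and $r_j\ge1$, the filtration by pole order shows that
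\[
V\otimes\cO\longrightarrow V\otimes\omega_\pi\Big(\sum r_j\sigma_j\Big)
\]
is quasi-isomorphic to the complex with arbitrary poles along the $\sigma_j$. The fibres have genus zero, so $R^1\pi_*$ vanishes on both terms. A section of the second term is determined by its polar parts, subject only to the residue theorem. The direct image is therefore the constant map of trivial bundles
\[
V\longrightarrow V\otimes\Xi^+,\qquad v\longmapsto A_k(t)v\,dt_k+\sum_{b<k}R_{bk}v\,\dlog(t-t_b).
\]
As $A_k^\infty$ is invertible, this map is injective and $V\otimes\Xi$ is a complement to its image.

The Gau\ss--Manin connection is computed by applying $\nabla$ to the elements of $V\otimes\Xi^+$, regarded as closed forms on $U_k$ \cite{KO}. We have
\begin{align*}
\dlog(t-t_c)\wedge\dlog(t-t_b)&=\dlog(t_b-t_c)\wedge\big(\dlog(t-t_b)-\dlog(t-t_c)\big),\\
\psi(t)\,dt_k\wedge\dlog(t-t_b)&=\psi(t_b)\,dt_b\wedge\dlog(t-t_b)+\frac{\psi(t)-\psi(t_b)}{t-t_b}\,dt_b\wedge dt_k ,
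\end{align*}
and the divided difference of $\psi\in\cP^+$ lies in $\cP^+\otimes\cP^+$. These identities give a connection of the required form on $V\otimes\Xi^+$ which lifts the Gau\ss--Manin connection.

To check \eqref{eq:nd} at $z_j$, put $\eta_b=\dlog(t-t_b)-\dlog(t-z_j)$, the last term being omitted for $j=\infty$. By the second identity, the new leading coefficient in the variable $t_b$ is $A_b^j\otimes1+N_b$, where $N_b$ has image in $V\otimes\eta_b$ and
\[
N_b(v\otimes\eta_c)=\delta_{bc}\,A_k^jv\otimes\eta_b .
\]
The sum of these operators over $b\in S$ is thus block triangular, with diagonal blocks $\sum_{b\in S}A_b^j$ and $\sum_{b\in S\cup\{k\}}A_b^j$. It is invertible on $V\otimes\Xi^+$, hence on the quotient. This proves Claim~\ref{c1}.

Assertion i) follows by applying Claim~\ref{c1} and the Leray spectral sequence $m$ times.

\begin{claim}\label{c2}
Let $C=\sum_{E\subset D_+}a_EE$, so that $\nabla$ has no poles on the line bundle $\cO_{X'}(C)$. Then
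\[
\Hy^m(U,(\Omega^\bullet(\log D),\nabla))\cong H^m_{dR}(X',Y;\cO(C),\nabla).
\]
\end{claim}

This is Deligne's argument \cite{De}. Let $C'=\sum b_EE$ be supported on $D$, and let $s$ be a local coordinate defining $E$. On the quotient of $\Omega^\bullet(\log D)(C')$ by $\Omega^\bullet(\log D)(C'-E)$, contraction with $s\partial_s$ is a local homotopy between zero and multiplication by $a_E-b_E$. So the quotient is acyclic if $b_E\ne a_E$. Without changing the hypercohomology we may therefore raise $b_E$ from $0$ to $\infty$ for $E\subset D_0$, and from $0$ to $a_E-1$ for $E\subset D_+$. The result is the direct image of $\Omega_{X'}^\bullet(\log Y)(C-Y)$ under the affine inclusion $X'\subset U$. This is the complex of $\cO(C)$-valued forms which restrict to zero on $Y$, and Claim~\ref{c2} follows.

\begin{claim}\label{c3}
Integration pairs $H^m_{dR}(X',Y;\cO(C),\nabla)$ perfectly with $H^{rd}$.
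\end{claim}

We prove this in all degrees, for any smooth quasi-projective variety with a simple normal crossing divisor $Y$ and a connection of this type, by induction on the number of smooth divisors composing $Y$. For $Y=\emptyset$ it is Hien's theorem. Write $Y=Y_1\cup Y'$ with $Y_1$ smooth. Restriction of forms to $Y_1$ gives a long exact sequence relating the de Rham cohomology of $(X',Y)$, $(X',Y')$ and $(Y_1,Y_1\cap Y')$. The triple $(X'\cup Z,Y\cup Z,Y'\cup Z)$ gives, after excision, the corresponding sequence in rapid decay homology. Stokes' formula makes the two sequences compatible, and the five lemma proves Claim~\ref{c3}.

Assertion ii) follows from i) and Claims \ref{c2} and \ref{c3}. If $a_E=0$, these two claims apply equally to $D-E$ and identify $\Hy^m(U,\Omega^\bullet(\log(D-E)))$ with the dual of $H_E^{rd}$. The annihilator of $T_E$ is therefore the image of this space in $\Hy^m(U,\Omega^\bullet(\log D))$. The exact sequence
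\[
0\to\Omega^\bullet(\log(D-E))\to\Omega^\bullet(\log D)\xrightarrow{\Res_E}\Omega_E^{\bullet-1}(\log)\to0
\]
now gives iii).
\end{proof}

\section{Holomorphic solutions of irregular KZ systems}

We return to the situation of the introduction. Choose generators $e_i,f_i$ with $(e_i,f_i)=1$, so that $[e_i,f_i]=\alpha_i$. Let $\rho$ be half the sum of the positive roots, and write $\beta_a=\alpha_{i(a)}$.

\subsection{Definition}\label{sec:def}

Consider the commutative algebras without unit
\[
\cA^+=\bigoplus_{j=1}^n\C[x_j]/(x_j^{r_j+1})\ \oplus\ x_\infty\C[x_\infty]/(x_\infty^{r_\infty+1}),\qquad\cA=\cA^+/(x_\infty^{r_\infty}).
\]
Put $\lambda_{\infty,0}=0$, and let $\chi$ be the linear form on $\h\otimes\cA^+$ with $\chi(h\,x_j^k)=(h,\lambda_{j,k})$. The \emph{confluent Verma module} over $\g\otimes\cA^+$ is generated by a vector $v$ subject to
\[
(\n_+\otimes\cA^+)v=0,\qquad(\n_-\otimes x_\infty^{r_\infty})v=0,\qquad hv=\chi(h)v\quad(h\in\h\otimes\cA^+).
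\]
It is free of rank one over the enveloping algebra $\cU(\n_-\otimes\cA)$.

For each regular point $z_j$ choose a set $I_j$, possibly empty, of indices $i$ for which
\[
N_{i,j}=1+2(\alpha_i,\lambda_{j,0})/(\alpha_i,\alpha_i)
\]
is a positive integer. Let $M$ be the quotient of the confluent Verma module by the submodule generated by the singular vectors $(f_i^{(j)})^{N_{i,j}}v$, $i\in I_j$. Here the superscript refers to the copy of $\g$ at $z_j$. Let $M[\nu]$ be the image in $M$ of the part of $\cU(\n_-\otimes\cA)$ of weight $-\nu$.

Let $x$ be the affine coordinate on $\PP^1$. A point of the base $B$ consists of distinct $z_1,\dots,z_n\in\C$ and of local coordinates
\[
x_j=\sum_{k=1}^{r_j}a_{j,k}(x-z_j)^k\quad(a_{j,1}\ne0),\qquad x_\infty=x^{-1}+\sum_{k=3}^{r_\infty}a_{\infty,k}x^{-k},
\]
where $x_j=x-z_j$ if $r_j=0$. The shape of $x_\infty$ fixes the affine changes of $x$. At a point of $B$, a collection of holomorphic germs at the $z_j$ which vanishes at $\infty$ defines an element of $\cA^+$ by Taylor expansion in the $x_j$. In this way $\g$-valued functions of $x$ act on $M$.

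Let $\Omega=\sum_cI_c\otimes I^c$ be the Casimir tensor. The generating function of the Gaudin Hamiltonians is
\[
S(u)=\frac12\sum_c\frac{I_c}{u-x}\cdot\frac{I^c}{u-x}\in\End M .
\]
It is rational in $u$ and preserves $M[\nu]$. Define $\Lambda\in\h\otimes\cP^+$ by $(h,\Lambda(u))=\chi(h/(u-x))$. Then $S(u)v=s(u)v$ with $s=\frac12(\Lambda,\Lambda)-(\rho,\Lambda')$.

To a tangent vector $\delta$ of $B$ we attach the collection $\xi_\delta$ of the germs
\[
\xi_j=-\,\delta x_j\big/\partial_xx_j .
\]
Note that $\xi_\infty=O(1/x)$.

\begin{defi}
The \emph{irregular KZ system} on $M[\nu]$ is
\begin{equation}\label{eq:KZ}
\kappa\,\delta\Psi=H_\delta\Psi,\qquad H_\delta=\sum_j\Res_{u=z_j}\big(S(u)-s(u)\big)\,\xi_j(u)\,du ,
\end{equation}
where $\delta$ runs through the tangent vectors of $B$ and the sum includes $j=\infty$.
\end{defi}

Subtracting $s(u)$ is a scalar normalization which makes $v$ a solution for $\nu=0$. If $r_\infty=1$ and the other points are regular, then up to a scalar
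\[
H_{\partial/\partial z_j}=\sum_{l\ne j}\frac{\Omega^{(jl)}}{z_j-z_l}-\lambda_{\infty,1}^{(j)},
\]
which is the KZ operator of \cite{FMTV}.

Put $q_j=\lambda_{j,0}\log x_j-\sum_{k\ge1}\lambda_{j,k}x_j^{-k}/k$, so that $\chi(h\phi)=\sum_j\Res_{z_j}\phi\,(h,dq_j)$. For $j\le n$ let $Q_j(x)$ be the sum of $\lambda_{j,0}\log(x-z_j)$ and of the polar part at $z_j$ of the remaining terms of $q_j$. Let $Q_\infty(x)$ be the polynomial part of $q_\infty$, including its constant term. Then $Q=\sum_jQ_j$ satisfies $Q'=\Lambda$. The \emph{master function} is
\[
\Phi=e^{W/\kappa},\qquad W=\sum_{a<b}(\beta_a,\beta_b)\log(t_a-t_b)-\sum_a(\beta_a,Q(t_a)).
\]
It is of the type considered in Section~2, and \eqref{eq:nd} is equivalent to \eqref{eq:H} at every point of $B$. Taking polar and polynomial parts in $\delta q_j=-\xi_j\,\partial_xq_j$ gives
\begin{equation}\label{eq:dW}
\delta W=\sum_a\chi\Big(\frac{\xi_\delta\,\beta_a}{t_a-x}\Big).
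\end{equation}

\subsection{Results on the weight function}

\subsubsection{Construction}

Let $\ff$ be the free Lie algebra on $y_1,\dots,y_m$. Let $\epsilon_1,\dots,\epsilon_m$ be commuting variables of square zero, and denote by $[\,\cdot\,]_\epsilon$ the coefficient of $\epsilon_1\cdots\epsilon_m$. Put $p_a=1/(t_a-x)$ and
\[
G(x)=1+\sum_{k\ge1}\ \sum_{a_1,\dots,a_k}\frac{\epsilon_{a_1}y_{a_1}\cdots\epsilon_{a_k}y_{a_k}}{(t_{a_1}-t_{a_2})\cdots(t_{a_{k-1}}-t_{a_k})(t_{a_k}-x)},
\]
the inner sum running over sequences of distinct indices. This rational function has the following properties:
\begin{equation}\label{eq:char}
G(\infty)=1,\qquad G(x)\,(1-\epsilon_ay_ap_a)\ \text{ is regular at }x=t_a .
\end{equation}
They characterize $G$ among functions with poles only at the $t_a$, because for two such functions $G_1G_2^{-1}$ has no poles. Applying this uniqueness to the coproduct shows that $G$ is group-like.

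Thus $\log G$ takes values in $\ff[\epsilon]$. Expanding it at the $z_j$ and exponentiating, we may regard $G$ as an element of $\cU(\ff\otimes\cA)[\epsilon]$. In this sense we define
\[
F(y_1,\dots,y_m)=[G]_\epsilon\in\cU(\ff\otimes\cA).
\]
It is a rational function of $t_1,\dots,t_m$, invariant under simultaneous permutations of the $t_a$ and the $y_a$.

\begin{lemm}\label{lem:F}
We have
\begin{equation}\label{eq:rec}
F(y_1,\dots,y_m)=F(y_1,\dots,y_{m-1})\cdot(y_mp_m)+\sum_{b<m}\frac{F(y_1,\dots,[y_m,y_b],\dots,y_{m-1})}{t_m-t_b},
\end{equation}
where $[y_m,y_b]$ replaces $y_b$. The function $F$ lies in $\cF_m\otimes\cU(\ff\otimes\cA)$ and defines an isomorphism from $\cF_m^*$ onto the part of $\cU(\ff\otimes\cA)$ which is multilinear in the $y_a$.
\end{lemm}

\begin{proof}
Let $G'$ be the function in $m-1$ variables formed with $y_b+\epsilon_m[y_m,y_b]/(t_m-t_b)$ in place of $y_b$. The product $G'\cdot(1+\epsilon_my_mp_m)$ satisfies \eqref{eq:char}, so it equals $G$. This gives \eqref{eq:rec}.

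By Lazard elimination, $\ff$ is the direct sum of $\C y_m$ and of the free Lie algebra on the elements $({\rm ad}\,y_m)^ky_b$, $b<m$, $k\ge0$. By the Poincar\'e--Birkhoff--Witt theorem, the multilinear part of $\cU(\ff\otimes\cA)$ is then a direct sum of $m$ spaces. One is the multilinear part in $y_1,\dots,y_{m-1}$, multiplied on the right by $y_m\otimes\cA$. The others are the multilinear parts in $y_1,\dots,[y_m,y_b],\dots,y_{m-1}$. Moreover $1/(t-x)$ is an element of $\cP\otimes\cA$ which puts $\cP$ and $\cA$ in duality. Induction with \eqref{eq:rec} now shows that the coefficients of $F$ in the basis \eqref{eq:basis} form a basis of the multilinear part.
\end{proof}

The \emph{weight function} is
\[
\omega=F(f_{i(1)},\dots,f_{i(m)})\,v\in\cF_m\otimes M[\nu].
\]
If $r_\infty=1$ and the other points are regular, it is the function of \cite{SV}.

\subsubsection{The action of the Hamiltonians}

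From now on $y_a=f_{i(a)}$ in $G$. We put
\[
w=Gv,\qquad\theta_a=\epsilon_a\frac{\partial}{\partial\epsilon_a},\qquad L_a=(\theta_aG)\,G^{-1},\qquad\partial_a=\frac\partial{\partial t_a}.
\]
Then $\omega=[w]_\epsilon$ and $\theta_aw=L_aw$. For a tangent vector $\delta$ of $B$, let $\omega_a=[(\xi_\delta L_a)\,w]_\epsilon$. The first identity below is a confluent version of the off-shell Bethe equation of \cite{BF}.

\begin{prop}\label{prop:off}
We have
\[
H_\delta\,\omega=(\delta W)\,\omega+\sum_a(\partial_aW)\,\omega_a,\qquad\delta\omega=-\sum_a\partial_a\omega_a .
\]
\end{prop}

\begin{proof}
i) Near $x=t_a$ write $G=G_0\,(1+\epsilon_ay_ap_a)$ with $G_0$ regular. These factorizations show that $L_a$ is regular at $t_b$ for $b\ne a$ and has a simple pole at $t_a$. Since $L_a$ vanishes at $\infty$,
\[
L_a=C_ap_a,\qquad C_a=\Ad_{G_0(t_a)}(\epsilon_ay_a).
\]
For $h\in\h$ we have $[h,G]=-\sum_b(\beta_b,h)\,\theta_bG$, and hence
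\[
\tilde h:=\Ad_Gh=h+\sum_b(\beta_b,h)\,L_b .
\]

Let $\pi$ be the projection of $\g$ onto $\n_-\oplus\h$ along $\n_+$, and let $P(x)=\Ad_G\pi\Ad_G^{-1}$. As $\beta_a$ is a simple root,
\[
[y_a,\pi I]-\pi[y_a,I]=(I,y_a)\,\beta_a\qquad(I\in\g).
\]
So the polar part of $P(x)I$ at $t_a$ is $(I,C_a)\Ad_{G_0(t_a)}(\beta_a)\,p_a$. Because $C_a$ is divisible by $\epsilon_a$, the second factor matters only modulo $\epsilon_a$. With $P(\infty)=\pi$ and $t_{ab}=t_a-t_b$ we obtain
\[
P(x)I=\pi I+\sum_a(I,C_a)\,J_a\,p_a,\qquad J_a=\beta_a-\sum_{b\ne a}\frac{(\beta_a,\beta_b)}{t_{ab}}\,C_b .
\]

ii) Let $x'$ be a second variable, put $p_a'=1/(t_a-x')$, and let $\Omega_\h$ be the Cartan part of $\Omega$. Since $(C_a,C_b)=0$,
\[
(P(x)\otimes P(x'))\,\Omega=\Omega_\h+\sum_a\big(p_a'\,C_a\otimes J_a+p_a\,J_a\otimes C_a\big).
\]
We claim that
\begin{equation}\label{eq:K}
(P(x)\otimes P(x'))\,\Omega=(\Ad_{G(x)}\otimes\Ad_{G(x')})\,\Omega_\h+(x-x')\,K ,
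\end{equation}
where
\[
K=\sum_{a\ne b}\frac{(\beta_a,\beta_b)}{t_{ab}}\,L_a\otimes L_b-\sum_aL_a\otimes p_a'\tilde\beta_a+\sum_ap_a\tilde\beta_a\otimes L_a .
\]
Here first factors are evaluated at $x$ and second factors at $x'$. Indeed, the coefficients of $C_a\otimes\beta_a$ and of $\beta_a\otimes C_a$ agree because $p_a-p_a'=(x-x')p_ap_a'$. The terms $C_a\otimes C_a$ vanish. For $a\ne b$, the coefficients of $(\beta_a,\beta_b)\,C_a\otimes C_b$ agree by the partial fraction identity
\[
\frac{p_b-p_a'}{t_{ab}}=p_ap_b'+(x-x')\,p_ap_b'\Big(\frac1{t_{ab}}-p_a'+p_b\Big).
\]

iii) Put $\xi=1/(u-x)$. Functions with values in $\Ad_G\n_+$ annihilate $w$, and $(\phi\tilde h)\,w=\chi(\phi h)\,w$ for a scalar function $\phi$ vanishing at $\infty$. Decompose $I_c=PI_c+(1-P)I_c$ and use $\sum_c[(1-P)I_c,PI^c]=2\tilde\rho$. This gives
\[
S(u)\,w=\frac12\sum_c(\xi PI_c)(\xi PI^c)\,w-(\rho,\Lambda'(u))\,w .
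\]
We insert \eqref{eq:K}. Its first term contributes $\frac12(\Lambda(u),\Lambda(u))\,w$. For the second, note that $(x-x')\xi(x)\xi(x')=\xi(x)-\xi(x')$, and that $K$ changes sign when the two factors and the two variables are exchanged. Writing $A\circ A'=\frac12(AA'+A'A)$, we find
\[
(S(u)-s(u))\,w=\Big(\sum_{a\ne b}\frac{(\beta_a,\beta_b)}{t_{ab}}\,(\xi L_a)\circ L_b-\sum_a(\xi L_a)\circ(p_a\tilde\beta_a)+\sum_aL_a\circ(\xi p_a\tilde\beta_a)\Big)w .
\]
In the last two sums we may replace $\circ$ by the ordinary product, because the commutators cancel. In the first sum the coefficients are antisymmetric in $a,b$, and $\theta_bL_a-\theta_aL_b=[L_b,L_a]$. This sum, applied to $w$, is therefore $\sum_{a\ne b}(\beta_a,\beta_b)\,t_{ab}^{-1}\,\theta_b\big((\xi L_a)w\big)$. Since $\theta_b$ does not change the coefficient $[\,\cdot\,]_\epsilon$, we arrive at
\[
(S(u)-s(u))\,\omega=\sum_a(\partial_aW)\,[(\xi L_a)w]_\epsilon+\sum_a\chi(\xi p_a\beta_a)\,\omega .
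\]
The operation $\sum_j\Res_{u=z_j}(\,\cdot\,)\,\xi_j(u)\,du$ turns the Taylor expansions of $1/(u-x)$ into those of $\xi_\delta$; at $u=\infty$ this uses $\xi_\infty=O(1/x)$. Together with \eqref{eq:dW}, this proves the first identity.

iv) By the definition of $\xi_\delta$ we have $\delta w=\big(\xi_\delta\,(\partial_xG)G^{-1}\big)w$. Translation invariance gives $\partial_xG=-\sum_a\partial_aG$. Now $G=(1+L_a)\,G|_{\epsilon_a=0}$, where the last factor is independent of $t_a$ and $L_a$ is divisible by $\epsilon_a$. Hence $(\partial_aG)G^{-1}=\partial_aL_a$ and $(\xi_\delta L_a)\,\partial_aw=0$. It follows that $\delta w=-\sum_a\partial_a\big((\xi_\delta L_a)w\big)$, which gives the second identity.
\end{proof}

\subsection{Families of rapid decay cycles}

We now let the point of $B$ vary. As in \cite{HR}, cycles are transported by an isotopy which keeps the exponent $g$ under control near its poles.

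\begin{prop}\label{prop:flat}
The groups $H^{rd}$ form a local system $\cH$ on $B$, in which the subspaces $T_E$ form local subsystems. If $\gamma$ is a local section of $\cH$, then $\Psi_\gamma=\int_\gamma\Phi\,\omega\,dt$ is a holomorphic solution of \eqref{eq:KZ}.
\end{prop}

\begin{proof}
i) The exponents $a_E$ are constant on $B$. Let $b\in B$, and take a point of $\overline X_b$ with image $(t_1,\dots,t_m)\in(\PP^1)^m$. For $b'$ near $b$, consider the germ of biholomorphism which is $x_j(b')^{-1}\circ x_j(b)$ near each $z_j$, and the identity near those $t_a$ which differ from all $z_j$. Applied to each coordinate, it preserves the centres of the blow-ups and changes $g$ by a holomorphic function. So the family of the spaces $\overline X_b$, together with their boundary components and the fractional ideals $(1,g)$, is analytically trivial near each point.

Canonical principalization of ideals commutes with local analytic isomorphisms \cite{BM}. We may therefore choose the $X_b^+$ in a smooth proper family to which these local trivializations lift. Gluing the corresponding vector fields by a partition of unity, we lift vector fields on $B$ to smooth logarithmic vector fields along which the derivative of $g$ is bounded, locally over $B$. Their flows extend to $\widetilde X$ and preserve $Z$ and all components of $D$. Any two such lifts are joined by a segment of such lifts, so the induced maps on $H^{rd}$ and $H_E^{rd}$ depend only on the homotopy class of the path in $B$. This proves the first assertion.

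ii) Restrict the family to a holomorphic disc in $B$ with coordinate $\tau$, and let $\delta=\partial/\partial\tau$. On the total space consider the $m$-form
\[
\Theta=\omega\,dt-\sum_a\omega_a\,dt_1\wedge\dots\wedge d\tau\wedge\dots\wedge dt_m ,
\]
with $d\tau$ in the $a$-th place. By Proposition~\ref{prop:off},
\begin{equation}\label{eq:closed}
\kappa\,d(\Phi\Theta)=\kappa\Big(\delta(\Phi\omega)+\sum_a\partial_a(\Phi\omega_a)\Big)d\tau\wedge dt=d\tau\wedge\Phi\,H_\delta\Theta .
\end{equation}

The form $\Theta$ is logarithmic along $D$. To see this, observe that it arises from $F(y_1,\dots,y_m)v$ by substituting $y_a\vartheta_a$ for $y_a$, where $\vartheta_a=dt_a-\xi_\delta\,d\tau$ and the forms are multiplied in the order of their indices. The factorization of $G$ behind \eqref{eq:rec} holds pointwise in $x$, so \eqref{eq:rec} allows such coefficients. Furthermore $\vartheta_b\wedge\vartheta_m=\vartheta_b\wedge d(t_m-t_b)$. By induction, $\Theta$ is a linear combination of wedge products of forms $\dlog(t_a-t_b)$ and of Taylor coefficients of the $p_a\vartheta_a$. At a regular point $z_j$ the only such coefficient is $\dlog(t_a-z_j)$. The coefficients at irregular points are regular on $U$.

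It follows that $\Phi\Theta$ is holomorphic on the family of the spaces $X'$, restricts to zero on the family of the divisors $Y$, and vanishes to infinite order along $Z$.

iii) Transport a cycle representing $\gamma$ by the flow of one of the vector fields from i), and differentiate $\int\Phi\Theta$ using Cartan's formula. The vector field is tangent to $Y$, so the exact term integrates to zero. By \eqref{eq:closed}, what remains is the equation $\kappa\,d\Psi_\gamma=H_\delta\Psi_\gamma\,d\tau$ along every path in the disc. Thus $\Psi_\gamma$ is holomorphic on every such disc, hence holomorphic, and it satisfies \eqref{eq:KZ}.
\end{proof}

\subsection{The space of holomorphic solutions}

We call the following components of $D$ \emph{relation divisors}:
\begin{enumerate}
\item the divisors $D_S$ for which $S$ consists of one index with root $\alpha_l$ and of $N=1-2(\alpha_i,\alpha_l)/(\alpha_i,\alpha_i)$ indices with root $\alpha_i$, where $i\ne l$;
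\item the divisors $D_{S,j}$ for which $z_j$ is regular and $S$ consists of $N=N_{i,j}$ indices with root $\alpha_i$, where $i\in I_j$.
\end{enumerate}
Let $s_1,\dots,s_N$ be the differences between the $N$ variables with root $\alpha_i$ and the remaining variable of $S$, respectively the point $z_j$. In both cases the factor of $\Phi$ which involves only these differences is, up to a constant,
\begin{equation}\label{eq:dyson}
\Delta^c,\qquad\Delta=\prod_{a<b}\frac{(s_a-s_b)^2}{s_as_b},\qquad c=\frac{(\alpha_i,\alpha_i)}{2\kappa}.
\end{equation}
It is homogeneous of degree zero, so every relation divisor has exponent zero. Let $\cT\subset\cH$ be the sum of the $T_E$ over all relation divisors.

The group $\Sy$ permutes the branches of $\Phi$ up to constant factors. It therefore acts on $\cH$, and it preserves $\cT$. Since $\omega$ is $\Sy$-invariant, $\Psi_{\sigma\gamma}=\sgn(\sigma)\Psi_\gamma$.

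\begin{theo}\label{thm:main}
Assume \eqref{eq:H}, and let $\kappa\in\C^\times$. The system \eqref{eq:KZ} is integrable. For every simply connected open set $V\subset B$, the map $\gamma\mapsto\Psi_\gamma$ induces an isomorphism from $(\cH/\cT)^{\sgn}(V)$ onto the space of its holomorphic solutions $V\to M[\nu]$.
\end{theo}

The description of Serre relations by vanishing conditions on forms goes back to Stoyanovsky and Feigin \cite{SF}; see also \cite{Lo}. We need to know that these conditions can be tested in cohomology, for every $\kappa$.

\begin{proof}
By Proposition~\ref{prop:flat} it suffices to fix a point of $B$ and to show that $\gamma\mapsto\int_\gamma\Phi\,\omega\,dt$ maps $(H^{rd})^{\sgn}$ onto $M[\nu]$ with kernel $\cT^{\sgn}$. Indeed, every initial value then belongs to a solution, and a solution is determined by its initial value.

i) Let $\tilde\n$ be the free Lie algebra on the $f_i$, and let $\widetilde M[\nu]$ be the part of $\cU(\tilde\n\otimes\cA)$ of weight $-\nu$. It is the space of $\Sy$-coinvariants of the multilinear part of $\cU(\ff\otimes\cA)$. By Lemma~\ref{lem:F}, the map
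\[
\widetilde M[\nu]^*\longrightarrow\cF_m^{\Sy},\qquad\ell\longmapsto\varphi_\ell=\ell\big(F(f_{i(1)},\dots,f_{i(m)})\big)
\]
is an isomorphism. By Theorem~\ref{thm:dual} ii), $\cF_m^\Sy$ is dual to $(H^{rd})^{\sgn}$. It remains to prove that $\varphi_\ell$ annihilates $\cT$ if and only if $\ell$ factors through the quotient $M[\nu]$ of $\widetilde M[\nu]$.

ii) Let $E$ be a relation divisor. By symmetry we may number the variables so that the $N$ indices of $S$ with root $\alpha_i$ are $k+1,\dots,m$, and, in the first case, the remaining index of $S$ is $k$. By \eqref{eq:prod} we have $E\cong\overline M_{0,N+2}\times U_k$.

Apply \eqref{eq:rec} $N$ times. As $[f_i,f_i]=0$, the only terms with a pole of order $N$ in $(s_1,\dots,s_N)$ are those with denominator $s_1\cdots s_N$. Terms of lower order have no residue along $E$. Hence
\[
\Res_E(\varphi_\ell\,dt)=\pm\,\eta\wedge\varphi_{\ell,E}\,dt_1\wedge\dots\wedge dt_k,\qquad\eta=\bigwedge_{a<N}\dlog\frac{s_a}{s_N},
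\]
where $\varphi_{\ell,E}\in\cF_k$ is given in the two cases by
\[
\ell\big(F(f_{i(1)},\dots,f_{i(k-1)},({\rm ad}\,f_i)^Nf_l)\big)\quad\text{and}\quad\ell\big(F(f_{i(1)},\dots,f_{i(k)})\,(f_i^{(j)})^N\big).
\]

iii) We show that this residue is zero in cohomology only if $\varphi_{\ell,E}=0$. The connection induced on $E$ is an external product. On $\overline M_{0,N+2}$ it is the one defined by \eqref{eq:dyson}. On $U_k$ it is defined by the master function in $k$ variables, with $\beta_k$ replaced by $\alpha_l+N\alpha_i$ in the first case. This function again satisfies \eqref{eq:nd}, so $\cF_k$ injects into its cohomology by Theorem~\ref{thm:dual} i). By the K\"unneth formula, it is enough to show that $\eta$ has non-zero class. This is clear for $N=1$, so let $N\ge2$.

On a normal crossing compactification of a hyperplane complement, the sheaves of logarithmic forms have no higher cohomology, and their global sections are closed \cite{ESV}. If the class of $\eta$ vanished, we would thus have $\eta=c\,\dlog\Delta\wedge\eta'$ for a global logarithmic form $\eta'$. This means
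\[
\Delta\,\eta=c\;d(\Delta\,\eta').
\]
The form $\Delta\eta'$ is regular on the torus $s_1\cdots s_N\ne0$ in $\PP^{N-1}$, because $\eta'$ has at most simple poles along the diagonals. So $\Delta\eta$ would have integral zero over the compact torus $|s_1|=\dots=|s_N|=1$. But there $\Delta=\pm\prod_{a<b}|s_a-s_b|^2$ with a constant sign, and $\eta$ is a non-zero multiple of the Haar measure. This is a contradiction.

iv) By iii) and Theorem~\ref{thm:dual} iii), $\varphi_\ell$ annihilates $\cT$ if and only if $\varphi_{\ell,E}=0$ for every relation divisor $E$. We apply Lemma~\ref{lem:F} in $k$ variables. In the first case, $\varphi_{\ell,E}=0$ says that $\ell$ vanishes on the two-sided ideal generated by $\mathfrak r\otimes\cA$, where $\mathfrak r\subset\tilde\n$ is the Lie ideal generated by $({\rm ad}\,f_i)^Nf_l$. In the second case, it says that $\ell$ vanishes on the left ideal generated by $(f_i^{(j)})^N$. By Serre's presentation of $\n_-$ and the definition of $M$, the parts of weight $-\nu$ of these ideals span the kernel of $\widetilde M[\nu]\to M[\nu]$. This is the statement required in i).
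\end{proof}

The isomorphism carries the integral structure of homology over to the solutions. Let $R\subset\C$ be the ring generated by the numbers $e^{\pm\pi\sqrt{-1}(\alpha_i,\alpha_l)/\kappa}$ and $e^{\pm2\pi\sqrt{-1}(\alpha_i,\lambda_{j,0})/\kappa}$, and let $\Bbbk$ be its field of fractions.

\begin{coro}\label{cor:int}
Assume \eqref{eq:H}. The monodromy representation of \eqref{eq:KZ} has a $\Bbbk$-form, which is spanned by an invariant finitely generated $R$-module. If $\kappa$ and all $(\alpha_i,\alpha_l)$ and $(\alpha_i,\lambda_{j,0})$ are rational, then $R$ is the ring of integers of a cyclotomic field, whatever the coefficients $\lambda_{j,k}$ with $k\ge1$ may be.
\end{coro}

\begin{proof}
The branches of $\Phi$ span a local system of free $R$-modules of rank one on the total space of the family, and this system is stable under $\Sy$. Hence $\cH$, the maps defining $\cT$ and the action of $\Sy$ are defined over $\Bbbk$, and so is $(\cH/\cT)^{\sgn}$. The pair $(X'\cup Z,Y\cup Z)$ is semi-algebraic, so its homology over $R$ is finitely generated. Its image in the sign quotient of $\cH/\cT$ is the required module. In the rational case $R$ is generated by roots of unity.
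\end{proof}

\end{document}
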